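# Riemannian stochastic optimization methods avoid all saddle points: an exact step-size criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic gradient methods are known to avoid saddle points at which the Hessian has a negative eigenvalue. This does not imply that they find local minimizers, because the remaining saddles may be degenerate. We determine exactly when they do. We consider Riemannian Robbins–Monro methods with bounded, uniformly exciting noise, applied to analytic or smooth subanalytic objectives, with no assumption on the critical points. A nonincreasing schedule of the usual kind guarantees that precompact runs converge to local minimizers on every such problem if and only if $\sum_n\gamma_n^p=\infty$ for all $p$. For each individual problem one exponent $p$ suffices, so polynomially decaying step-sizes work. The noise may be discrete, anisotropic and history-dependent. The proof shows that every non-minimizing critical set is left in time polynomial in the inverse step-size.

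## 1. Introduction

Stochastic gradient methods are routinely run on non-convex objectives over Euclidean spaces and matrix manifolds, and their output is treated as a local minimizer. The usual justification is an avoidance theorem: noise that excites every direction prevents convergence to *strict* saddles [Pem90, BD96, Ben99, MHKC20]. Hsieh, Karimi, Krause and Mertikopoulos [HKKM23] proved this for a broad class of methods on manifolds. More recent work treats deterministic methods with varying steps and stochastic methods with weaker noise assumptions [MB26, QMMZ26].

These results give convergence to local minimizers only if all saddles are strict. This already fails for the three-layer loss $(xyz-1)^2$, whose Hessian vanishes at the origin. Two questions remain:

> (Q1) *Do stochastic gradient methods find local minimizers when nothing is assumed about the saddles?*
>
> (Q2) *If so, for which step-sizes, and how long can a saddle hold them?*

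In dimension one, the answer depends on the step-size. Following Pemantle [Pem91], Karatapanis [Kar18] showed that for a drift of order $|x|^k$ and steps $n^{-\alpha}$, the threshold for avoidance is $\alpha=\frac12+\frac1{2k}$. In higher dimension, specially designed methods escape certain higher-order saddles [AG16, RS26]. Large deviations describe constant-step methods on general landscapes [AIMM24, AIMM25], but they do not resolve factors of size $e^{o(1/\gamma)}$, which is where degenerate saddles matter.

**Our results and techniques.** We answer both questions under the noise model of [HKKM23]. Informally:

> *Stochastic Riemannian methods converge to local minimizers on every analytic problem exactly when no power of the step-size sequence is summable.*

The difficulty is that the way out of a degenerate saddle may be a very thin valley among many others. Noise across a valley creates a drift along it [LWA22], and general noise provides no Gibbs measure with which to control this drift. We construct functions with bounded second derivatives that are almost conserved by the gradient flow, at all but boundedly many scales. They let us bound the probability of passing from one scale to the next, and these bounds multiply to a power of the step-size.

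## 2. Background on Riemannian manifolds and subanalytic sets

Let $\mathcal M$ be a complete Riemannian manifold and $f\colon\mathcal M\to\mathbb R$. We write $\nabla f$ for the Riemannian gradient. A *minimizing component* is a compact connected set $\mathcal S$ on which $f$ is constant, and which has a neighborhood on the rest of which $f$ is strictly larger. All its points are local minimizers.

*Definable* will mean globally subanalytic. This includes compact subanalytic sets and the restrictions of analytic functions to them. We use cell decomposition, definable choice, curve selection and the following standard facts [DM96].

- The frontier of a nonempty definable set has smaller dimension than the set.
- The sets in a definable family have boundedly many components, each path-connected.
- Definable functions of one variable grow at most polynomially.
- A definable $C^1$ function has finitely many critical values.
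- (Hardt) A continuous definable function is a trivial fibration over each interval that avoids a certain finite set. The size of this set is bounded in families.

We also use the preparation theorem [Par94, LR97]. If $g(p,s)$ is definable and $s\in\mathbb R$, its domain splits into finitely many cells such that, on each cell that is open in $s$,
$$g=a(p)\,|s-\vartheta(p)|^r\,U(p,s),\qquad r\in\mathbb Q,\quad C^{-1}\le U\le C,\quad |(s-\vartheta)\partial_sU|\le C. \tag{1}$$
Applying this in each coordinate gives a known estimate (cf. [HY18]). For a definable family of functions $g_p$ on $\mathbb R^k$, there are a constant $C$ and a definable family of closed nowhere dense sets $B_p$, off which $g_p$ is smooth and
$$|\nabla g_p(x)|\le C\,|g_p(x)|/\operatorname{dist}(x,B_p). \tag{2}$$

## 3. Core algorithmic framework

We use the Riemannian Robbins–Monro template of [HKKM23]:
$$X_{n+1}=\exp_{X_n}\!\big(\gamma_n[-\nabla f(X_n)+U_n+b_n]\big). \tag{RRM}$$
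Here $X_n$ and the offset $b_n$ are measurable with respect to the history $\mathcal F_n$. The noise $U_n$ is $\mathcal F_{n+1}$-measurable, with $\mathbb E[U_n\mid\mathcal F_n]=0$.

Riemannian stochastic gradient descent is the case $b_n=0$. The offset accommodates retraction-based and extra-gradient methods. As shown in [HKKM23], the former include mirror descent and natural gradient descent.

## 4. Analysis and results

### 4.1. Technical assumptions

**Assumption 1** (Regularity). The manifold and its metric are real-analytic. The function $f$ is subanalytic and has a locally Lipschitz gradient.

**Assumption 2** (Step-sizes). The deterministic sequence $\gamma_n$ is nonincreasing, $\sum_n\gamma_n=\infty$, and $\sum_n\lambda^{1/\gamma_n}<\infty$ for all $\lambda\in(0,1)$.

**Assumption 3** (Surrogate gradients). For each compact set there are $B,\sigma,\zeta>0$ and $n_0$ such that, whenever $n\ge n_0$ and $X_n$ lies in that set,
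$$|b_n|\le B\gamma_n,\qquad |U_n|\le\sigma,\qquad \mathbb E\big[\langle U_n,z\rangle_+\mid\mathcal F_n\big]\ge\zeta\quad\text{for all unit }z\in T_{X_n}\mathcal M .$$

**On the assumptions.** Every analytic $f$ satisfies Assumption 1, and its critical set may be singular. Apart from monotonicity, Assumptions 2 and 3 are those of [HKKM23], with the latter localized to compact sets.

### 4.2. Avoidance of all saddle points

**Theorem 1.** *Suppose that Assumptions 1–3 hold, and let $\mathcal K\subset\mathcal M$ be compact. There is $p<\infty$, depending only on $\mathcal M$, $f$, $\mathcal K$ and the constants $B,\sigma,\zeta$ near $\mathcal K$, with the following property. If $\sum_n\gamma_n^p=\infty$, then almost surely on the event $\{X_n\in\mathcal K\text{ for all }n\}$, the set of limit points of $(X_n)$ is a minimizing component of $f$.*

In particular, $\gamma_n\propto n^{-\alpha}$ works for all sufficiently small $\alpha>0$. No exponent works for all problems.

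**Theorem 2.** *Suppose that Assumption 2 holds and that $\sum_n\gamma_n^p<\infty$ for some $p$. The polynomial*
$$f(x,z)=\tfrac1{16}|x|^{16}+\tfrac12|x|^2z^2-\tfrac13z^3,\qquad (x,z)\in\mathbb R^d\times\mathbb R,$$
*has no local minimizer. Nevertheless, for all small $c>0$, stochastic gradient descent on $cf$ from a suitable initial point converges to the origin with probability at least $1/2$. This holds for $d=2$ with a suitable noise satisfying Assumption 3, and for a suitable larger $d$ with noise whose coordinates are i.i.d. uniform on $\{\pm c\}$.*

Together, these give the announced criterion.

**Corollary.** *For a schedule satisfying Assumption 2, the following are equivalent.*

1. *For every problem satisfying Assumptions 1 and 3, almost every precompact run of (RRM) has only local minimizers as limit points.*
2. *$\sum_n\gamma_n^p=\infty$ for every $p>0$.*

Schedules with this property include $e^{-\sqrt{\log n}}$ and $(\log(n+1))^{-\beta}$ for every $\beta>1$. The estimate behind Theorem 1 also answers the second half of (Q2).

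**Theorem 3.** *Suppose that Assumptions 1 and 3 hold, with $n_0=1$. Let $\mathcal S$ be a compact connected set of critical points that is not a minimizing component. There are a neighborhood $W$ of $\mathcal S$ and $p<\infty$ such that, for all small constant step-sizes $\gamma$ and all initial points, the expected exit time from $W$ is at most $\gamma^{-p}$.*

For isotropic Brownian noise, exit times are governed by the Witten Laplacian. Polynomial estimates for the associated analytic systems go back to Maire [Mai80], and Journé and Trépreau [JT06] showed that polynomial losses do occur. Those are $L^2$ results, and the passage to exit times relies on reversibility, which is unavailable here.

**Proof outline.** We give the steps here and the details in the appendices.

**Step 1: Almost conserved quantities.** Differentiating a definable family of finite point configurations produces velocities that look like a dilation on each pair of points and barely change $f$. We show that such velocities can be realized by a single Lipschitz *gradient* field (Appendix A).

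This step borrows two ideas. The stratification is a variant of the Lipschitz stratifications of Mostowski and Parusiński [Mos85, Par94], recently used for subgradient methods in [LS25, CS26]. The repeated use of Helly's theorem follows work on Whitney's extension problem [Fef05, FIL16].

**Step 2: The iterates do not climb.** Normalize the critical value to zero. The probability that $f$ rises from $t$ to a fixed large multiple of $t$ is at most $e^{-ct/\gamma}$, up to polynomial factors (Appendix B). This confines the iterates to levels of order $\gamma\log(1/\gamma)$.

**Step 3: Moving through the level set.** At such levels, crossing a dyadic scale has probability at least $e^{-C}\gamma^{C\delta}$, where $\delta$ is the error from Step 1. There are $O(\log(1/\gamma))$ scales, and the errors have bounded sum. The iterates therefore find the exit with polynomial probability, and the Borel–Cantelli lemma concludes (Appendix C).

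### 4.3. Applications

Suppose that the gradient oracle is unbiased and that its error is bounded and uniformly exciting on compact sets. A smooth retraction $\mathcal R$ satisfies $\gamma^{-1}\exp_x^{-1}\mathcal R_x(\gamma v)=v+O(\gamma)$ locally uniformly. Retraction-based stochastic gradient descent therefore satisfies Assumption 3.

On a compact analytic Riemannian manifold, such as a sphere, a Stiefel manifold or a Grassmannian, every run is precompact. With the schedules of the Corollary, these methods converge almost surely to a minimizing component of any analytic objective, from any initial point. If all local minima are global, then $f(X_n)\to\min f$.

## 5. An illustration: a saddle that traps the iterates

In the example of Theorem 2, descent below zero starts along the positive $z$-axis. The noise keeps the iterates away from that axis.

*Proof of Theorem 2.* The origin is the only critical point, and it is not a local minimizer. We absorb $c$ into the step-size and write $\gamma=c\gamma_n$ and $r=|x|$. Fix an integer $k\ge\max\{4p,2\}$ and put $b=20k+4$.

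The noise is $(U,V)$, where $V$ is an independent uniform sign. For $d=b$, let $U$ have independent uniform signs as coordinates. For $d=2$, let $U=\pm x/r\pm\sqrt{b-1}\,x^\perp/r$ with independent signs, using any frame at $x=0$. In both cases $|U|^2=b$ and $\mathbb E\langle U,x\rangle^2=r^2$. The noise is bounded and has covariance at least the identity, so Assumption 3 holds.

Put $g=r^2-2z^2$, a variant of the conserved quantity of matrix factorization [DHL18]. For a small $r_0>0$, let
$$\mathcal V_n=(z/g)^{2k}+\gamma^{k/2}g^{-2k}+(r^2-r_0^2)_+^{2k},\qquad \mathcal D_n=\{\gamma^{1/8}\le r\le 2r_0,\ |z|\le r^2/2\}.$$
We show that on $\mathcal D_n$ each term of $\mathcal V_n$ has expected increment at most $C\gamma^{k/4}$. Decreasing $\gamma$ only decreases $\mathcal V_n$, so we may keep $\gamma$ fixed during the step. On $\mathcal D_n$ we have $r^2/2\le g\le r^2$ and
$$\langle\nabla g,\nabla f\rangle=2r^{16}-2z^2(r^2-2z)\le2r^{16}.$$

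*First term.* With $s=z/g$, we have $s\langle\nabla s,\nabla f\rangle\ge r^2s^2/4$. Putting $e=\gamma/r^2$, the expected increment is at most
$$-\tfrac k2\gamma r^2s^{2k}+Ce^2(|s|+e)^{2k-2}.$$
This is positive only if $s^2\le C\gamma/r^6\le C\gamma^{1/4}$, and it is then $O(\gamma^{k/4})$.

*Second term.* We have $\mathbb E\Delta g\ge-2\gamma r^{16}+(b-3)\gamma^2$ and $\mathbb E(\Delta g)^2\le5\gamma^2r^2$. Since $(1+u)^{-2k}\le1-2ku+4k^2u^2$ for small $u$,
$$\mathbb E\Delta(g^{-2k})\le 2k\,g^{-2k-1}(2\gamma r^{16}-\gamma^2).$$
This is positive only if $r^{16}\ge\gamma/2$, where $\gamma^{k/2}g^{-2k}=O(\gamma^{k/4})$.

*Third term.* With $a=(r^2-r_0^2)_+$, its expected increment is at most $-\gamma r_0^{16}a^{2k-1}+C\gamma^2(a+\gamma)^{2k-2}\le C\gamma^{2k}$.

One step from $\mathcal D_n$ keeps $g>0$. Hence, at the first time that $X_n\notin\mathcal D_n$, we have $\mathcal V_n\ge\min\{4^{-k},r_0^{4k}\}$. Start at $r=r_0$, $z=0$. By optional stopping, the probability of ever leaving is at most $C\sum_n(c\gamma_n)^{k/4}$, which is below $1/2$ for small $c$. A run that never leaves is bounded, so it almost surely converges to the critical set (see the start of the proof of Theorem 1), which is the origin. ∎

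## 6. Conclusions and future work

Under uniform excitation, degenerate saddles can delay a stochastic gradient method by an arbitrary power of the step-size, and by no more. This determines which schedules always lead to local minimizers.

Our exponent $p$ is not explicit, and it would be useful to compute it for specific models. Noise that vanishes at the minimizers, as in interpolation problems, is not covered. Some smoothness of $f$ appears essential, since bounded exciting noise can leave a subgradient method trapped at a nonsmooth non-minimizer [LH26].

## Appendix A. Construction of the potentials

Every analytic Riemannian manifold embeds analytically and isometrically in a Euclidean space [GJ71]. We thus take $\mathcal M\subset\mathbb R^N$ with $N>\dim\mathcal M\ge1$. Enlarge $\mathcal K$ slightly to make it subanalytic, and let $A\subset\mathcal M$ be a compact subanalytic neighborhood of it. We treat the finitely many critical values separately, and normalize the one under study to zero.

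Off $A$ we set $f=0$ and $\nabla f=0$. The constants in $c$, $C$, $\lesssim$, $\asymp$ and "boundedly many" depend only on the problem and on constants already fixed. They never depend on points, radii, levels or step-sizes. We put $\operatorname{dist}(\cdot,\emptyset)=\infty$.

### A.1. Sheets

**Lemma A.1.** *There are closed definable sets $\emptyset=F_0\subset F_1\subset\dots\subset F_m=A$, with $F_1$ a point, such that each sheet $Y_j=F_j\setminus F_{j-1}$ is a manifold with the properties below. Write $D_j=\operatorname{dist}(\cdot,F_{j-1})$ and $k_j=(2N+6)^{m-j+3}$. Let $T_x$ be the tangent space of the sheet through $x$, with $T_x=\mathbb R^N$ off $A$. For $y\in Y_j$:*

**(S1)** *In $B(y,cD_j(y))$, the sheet $Y_j$ coincides with the graph of a map whose derivatives of order $i=1,2,3$ are $O(D_j(y)^{1-i})$.*

**(S2)** *If $\xi\in T_y$ and $S\subset\mathbb R^N\setminus F_{j-1}$ has at most $k_j$ points, there are $\xi_x\in T_x$ for $x\in S\cup\{y\}$, with $\xi_y=\xi$ and*
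$$|\xi_x-\xi_{x'}|\lesssim\frac{|\xi|}{D_j(y)}|x-x'|,\qquad |\langle\nabla f(x),\xi_x\rangle|\lesssim\frac{|\xi|}{D_j(y)}|f(x)|.$$

*Proof.* We work downward in dimension. Suppose that the part of $A$ not yet assigned to sheets is closed and has dimension $k\ge1$. Up to a set of smaller dimension, it is a finite disjoint union of graphs of smooth maps with bounded derivative over open subsets of $\mathbb R^k$, in suitable orthonormal coordinates. Ordering these graphs fixes $m-j$, and hence $k_j$, for each of them.

Fix such a graph $Y$ over $U$, and a coordinate vector $e$ of $\mathbb R^k$. Fix also a list $Z_1,\dots,Z_{k_j}$, each entry being one of the graphs, an existing sheet, or $\mathbb R^N\setminus A$. On $Y\times\prod Z_i$, let $\mathcal G$ consist of the values of $f$ at the points and the coordinates of their pairwise differences.

For $u\in U$ and $x\in\prod Z_i$, let $h(u,x)\in[0,\infty]$ be the infimum of those $K$ for which some tangent vector $V$ lying over $e$ satisfies $|dg(V)|\le K|g|$ for all $g\in\mathcal G$. Put $h(u)=\sup_xh(u,x)$. For $0<\lambda<h(u)$, choose $x(u,\lambda)$ definably with $h(u,x(u,\lambda))>\lambda$.

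Differentiating this section in $u$ gives a candidate $V$. Hence (2) yields $\lambda\lesssim1/\operatorname{dist}(u,B_\lambda)$ for a definable family of nowhere dense sets $B_\lambda$. If $h$ were infinite on a ball, that ball times $\{0\}$ would lie in the frontier of $\{(u,1/\lambda):u\in B_\lambda\}$. This is impossible, as the latter set has dimension at most $k$. So $h$ is finite off a nowhere dense set. The section $x(u,h(u)/2)$ now gives
$$h(u)\lesssim1/\operatorname{dist}(u,B)$$
for a single closed nowhere dense definable set $B$.

Enlarge $B$ so that it contains $\partial U$, serves all lists and all $e$, and makes (2) valid for the first and second derivatives of the graphing map. Delete from all the graphs a closed definable set of dimension less than $k$ that contains the leftover set and the parts of their closures over the sets $B$. What remains are the new sheets. On them $D_j\lesssim\operatorname{dist}(u,B)$, which gives (S1) and, by linearity, (S2).

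Continue with the deleted set, which is nonempty. In dimension zero, take the points one at a time. ∎

### A.2. From finite configurations to gradients

Fix $\Lambda\ge1$. Consider a ball $B$ of radius $2R$, a field $v^0(x)=a^0x+b^0$ with scalar $|a^0|\le\Lambda$, and a nonempty closed interval $J(x)$ for each $x\in B$. A field $(v_x)$ on a finite subset of $B$ is *$\delta$-good* if:

**(G1)** $v_x\in T_x$, $\ |v_x-v^0(x)|\le\delta R$, and $\operatorname{dist}(\langle\nabla f(x),v_x\rangle,J(x))\le\delta|f(x)|$.

**(G2)** For each pair $x,x'$ there is $a\in[-\Lambda,\Lambda]$ with $|v_x-v_{x'}-a(x-x')|\le\delta|x-x'|$.

The good fields on a given set form a compact convex set.

**Proposition A.2.** *There are $\kappa,\delta_0,C>0$ with the following property. Suppose that $B\cap F_{j-1}=\emptyset$, that $0<\delta\le\delta_0$, and that every set of at most $k_j$ points of $B$ carries a $\delta$-good field. Then on the concentric ball of radius $R$ there is a function $E$ such that $\nabla E$ is $C$-Lipschitz and satisfies (G1) everywhere, with $\delta^\kappa$ in place of $\delta$.*

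*Proof.* We treat the sheets in order. Let $B_{j-1}\supset\dots\supset B_m$ be concentric balls with radii evenly spaced from $3R/2$ to $R$. Put
$$\rho_i=\min\{R,\operatorname{dist}(\cdot,F_i)\},\qquad\delta_{j-1}=2\delta,\qquad\delta_i=C\delta_{i-1}^{1/4}.$$
For $x\in B\setminus F_i$, let $\Gamma_i(x)$ be the convex set of vectors $v$ with the following property: for every $S\subset B\setminus F_i$ of at most $k_{i+2}$ points, some $\delta_i$-good field on $S\cup\{x\}$ has value $v$ at $x$.

We construct $E_i$ on $B_i$ such that $\operatorname{Lip}(\nabla E_i)\lesssim1$ independently of $\delta$, and
$$\nabla E_i\text{ satisfies (G1) with tolerance }\delta_i\text{ on }F_i,\qquad \operatorname{dist}(\nabla E_i,\Gamma_i)\le\delta_i\rho_i\ \text{ off }F_i. \tag{3}$$
Then $E_m$ proves the proposition, with $\kappa=4^{-m}/2$.

By Helly's theorem, $\Gamma_{j-1}(x)$ contains a vector within $\delta R$ of $v^0(x)$. So we may start with $\nabla E_{j-1}=v^0$.

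For the inductive step, write $Y=Y_i$, $E=E_{i-1}$, $\Gamma=\Gamma_{i-1}$ and $\theta^4=\delta_{i-1}$. Let $D\asymp\rho_{i-1}$ be a regularized distance, with $|\nabla D|\lesssim1$ and $|\nabla^2D|\lesssim1/D$, and put $h=\theta^2D$. By (S1), $Y$ has a tube with normal coordinates
$$x=y+\tau\nu,\qquad y\in Y,\quad \nu\perp T_y,\quad|\nu|=1,\quad\tau\le\theta D(y).$$
In the tube, $D$ and $h$ are evaluated at $y$, and $P_y$, $P_y^\perp$ denote the tangential and normal projections. As $\theta$ is small, all auxiliary points needed to work near $B_i$ lie in $B_{i-1}\setminus F_{i-1}$. Let $\Gamma'\supset\Gamma$ be defined like $\Gamma$, but with $k_{i+2}$ points.

**Step 1: Three properties of these sets.**

*(a) In the tube, $P_y^\perp\nabla E(x)$ is within $O(\theta^4D)$ of a multiple of $\nu$. If $v\in\Gamma(y)$ and $y'\in Y$ is near $y$, then $|P_{y'}^\perp v|\lesssim\theta^4|y-y'|+|y-y'|^2/D$.*

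These follow from (3), (S1) and (G2), applied to the pairs $x,y$ and $y,y'$.

*(b) If $v\in\Gamma'(x)$, $|v'-v|\lesssim\theta D$ and $|P_y^\perp(v'-v)|\lesssim\theta\tau$, then $\operatorname{dist}(v',\Gamma_i(x))\lesssim\theta\tau$.*

Apply (S2) to $\xi=P_y(v'-v)$. By Helly's theorem, one value $\xi_x$ serves for all choices of $k_{i+2}$ further points. Adding the resulting field to a good field increases the tolerance by $O(\theta)$. Thus $v+\xi_x\in\Gamma_i(x)$, and $|\xi_x-\xi|\lesssim\theta\tau$.

*(c) There is a smooth function $a(y,\tau)$, defined for $0<\tau\le2h$, with $|a|\le\Lambda$, $|\partial_\tau a|\lesssim1/\tau$ and $|\nabla_ya|\lesssim\theta/\tau$, such that each $x=y+\tau\nu$ has a vector $v\in\Gamma'(x)$ with*
$$P_y^\perp v=a\tau\nu+O(\theta\tau),\qquad|v-\nabla E(x)|\lesssim\theta D .$$

Fix $y_0\in Y$ and $r\lesssim\theta D$, and take $v_0\in\Gamma(y_0)$ within $O(\theta^4D)$ of $\nabla E(y_0)$. Consider a $\theta^4$-good field with value $v_0$ at $y_0$ whose domain contains $y_0+re_1$ and $y_0+re_2$, with $e_1,e_2$ orthonormal. On the sides of this triangle, the coefficients in (G2) agree with one number $a$ up to $O(\theta^4)$.

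For $x\in B(y_0,10r)$, the wedge product of $v_x-v_0-a(x-y_0)$ with the vector from any vertex to $x$ is then $O(\theta^4r^2)$. Taking differences, so are its wedge products with $re_1$ and $re_2$. Hence
$$|v_x-v_0-a(x-y_0)|\le C\theta^4r. \tag{4}$$

For a set of $1+(N+1)k_{i+2}$ points, consider those $a\in[-\Lambda,\Lambda]$ for which some good field with value $v_0$ at $y_0$ satisfies (4) in $B(y_0,10r)$. They form a compact interval. Any two such intervals meet, because $4+2(N+1)k_{i+2}\le k_{i+1}$. So one $a$ serves all these sets. By Helly's theorem in $\mathbb R^N$, every $x\in B(y_0,10r)$ then has some $v_x\in\Gamma'(x)$ satisfying (4).

Take $r\asymp\tau/\theta$ and subtract (4) at $y$ from (4) at $x$. Since $v_y\in T_y$, this gives (c) locally, with constant $a$. Glue these constants using a dyadic partition of unity in $\tau$ and, for each dyadic range, a partition of unity in $y$ at scale $\tau/\theta$. Convexity of $\Gamma'(x)$ gives (c).

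**Step 2: The correction.** Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\Phi=E$ outside the tube. Inside it, put
$$\Phi=E+\chi\Big(\frac{2\tau}{\theta D}\Big)H,\qquad H=\int_0^\tau\chi(s/h)\big[a(y,s)s-\partial_sE(y+s\nu)\big]\,ds .$$
With $G(y,z)=E(y+z)-E(y)$, integration by parts gives
$$\int_0^\tau\chi(s/h)\,\partial_sE(y+s\nu)\,ds=\chi(\tau/h)G(y,\tau\nu)-\int_0^{\tau/h}\chi'(\lambda)G(y,\lambda h\nu)\,d\lambda. \tag{5}$$

We claim that on a ball of radius $c\tau_0$ around any point $y_0+\tau_0\nu_0$ of the tube,
$$\Phi=\Phi'+\Phi'',\qquad\operatorname{Lip}(\nabla\Phi')\lesssim1,\qquad|\nabla\Phi''|\lesssim\theta\tau_0, \tag{6}$$
and also $|\nabla\Phi-\nabla E|\lesssim\theta D$.

Use coordinates $y(p)+\mathsf N(p)z$, where $y(0)=y_0$, $\mathsf N$ is an orthonormal normal frame, and $|p|\lesssim\tau_0$. By (S1), this change of coordinates has second derivatives $O(1/D)$. Take $v\in\Gamma(y_0)$ within $O(\theta^4D)$ of $\nabla E(y_0)$, and split
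$$G=G_1+\langle\mathsf n(p),z\rangle,\qquad \mathsf n(p)=\mathsf N(p)^{\mathsf T}v .$$
Here $G_1$ is formed from $E-\langle v,\cdot\rangle$ in the same way as $G$ is formed from $E$. We estimate the three parts of $H$.

*The linear part.* By (a), $|\mathsf n|\lesssim\min\{\theta\tau_0,h\}$. To bound $\nabla\mathsf n$, take $v'\in\Gamma(y(p))$ with $|v'-v|\lesssim\theta D$. Then (a) gives $(\nabla\mathsf N)^{\mathsf T}v'=O(\theta^4)$, so $|\nabla\mathsf n|\lesssim\theta$. The contribution to (5) is $\langle\mathsf n,\nu\rangle\int_0^\tau\chi(s/h)\,ds$. It has size $O(\theta\tau_0h)$ and gradient $O(\theta\tau_0)$.

*The part $G_1$.* The gradient of $E-\langle v,\cdot\rangle$ is $O(D)$, so $\operatorname{Lip}(\nabla G_1)\lesssim1$. Moreover, $G_1(p,0)=0$ and $\nabla_zG_1(p,0)=O(\theta^4D)-\mathsf n(p)=O(h)$. Thus $G_1=O(h^2)$ and $\nabla G_1=O(h)$ for $|z|\le2h$. Its contribution to (5) has size $O(h^2)$, gradient $O(h)$ and second derivatives $O(1)$.

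*The part $I(p,\tau)=\int_0^\tau\chi(s/h)\,a\,s\,ds$.* By (c), $I(0,|z|)$ satisfies the same three bounds as the contribution of $G_1$. The difference $I(p,|z|)-I(0,|z|)$ satisfies the same bounds as the linear part.

The outer cutoff varies only where $\tau\asymp\theta D\ge h$, so it preserves these estimates. This proves the claim.

**Step 3: The gradient is close to $\Gamma_i$.** On a normal fiber, writing $\chi=\chi(\tau/h)$,
$$\partial_\tau\Phi=\chi a\tau+(1-\chi)\partial_\tau E+O(\theta^2\tau).$$
The error comes from the outer cutoff. For $\tau\le h$, the function $\Phi$ is radial on the fiber. For $\tau\ge h$, its angular gradient is $O(\theta^4D)=O(\theta^2\tau)$, by (a) and (5). Therefore
$$P_y^\perp\nabla\Phi=\chi a\tau\nu+(1-\chi)P_y^\perp\nabla E(x)+O(\theta\tau).$$

Take $v_1$ from (c), and $v_2\in\Gamma(x)$ within $O(\theta^4D)$ of $\nabla E(x)$. The first is needed only for $\tau\le 2h$, and the second only for $\tau\ge h$. Applying (b) to $\chi v_1+(1-\chi)v_2$ gives
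$$\operatorname{dist}(\nabla\Phi,\Gamma_i)\lesssim\theta\rho_i$$
in the tube, where $\rho_i=\tau$. Outside the tube this follows from (3), since $\rho_i\gtrsim\theta\rho_{i-1}$ there.

As $x\to y\in Y$, we have $\nabla\Phi(x)\to P_y\nabla E(y)$. This limit differs from an element of $\Gamma(y)$ by a tangent vector of size $O(\theta^4D)$. By (S2), it satisfies (G1) with tolerance $\delta_i$. As $x$ approaches $F_{i-1}$, we have $\nabla\Phi-\nabla E\to0$.

**Step 4: Smoothing.** Off $F_i$, take a Whitney partition of unity $(\varphi_\alpha)$ at scale $\theta\rho_i$, with centers $x_\alpha$, and put
$$E_i(x)=\sum_\alpha\varphi_\alpha(x)\big[\Phi(x_\alpha)+\langle\nabla\Phi(x_\alpha),x-x_\alpha\rangle\big].$$
Put $E_i=E$ on $F_i$. By (6), $\nabla\Phi$ oscillates by $O(\theta\rho_i)$ on balls of radius $O(\theta\rho_i)$. Hence
$$|E_i-\Phi|\lesssim(\theta\rho_i)^2,\qquad|\nabla E_i-\nabla\Phi|\lesssim\theta\rho_i,\qquad|\nabla^2E_i|\lesssim1 .$$
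Both $E_i$ and its gradient extend continuously across $F_i$. Almost every segment meets $F_i$ in a finite set, so $E_i$ is $C^1$ with $\operatorname{Lip}(\nabla E_i)\lesssim1$ on $B_i$. Step 3 now gives (3). ∎

### A.3. Potentials at almost all scales

A *potential* on a ball is a function $E$ with $\operatorname{Lip}(\nabla E)\lesssim1$ and $\nabla E(x)\in T_x$ everywhere.

A *set of centers* $\mathcal Y$ is either a single point of $A$ or a piece $Y_j\cap B(y_0,cD_j(y_0))$ with $y_0\in Y_j$. In the first case all radii are *allowed*. In the second, the allowed radii are $R\le cD_j(y_0)$. We take $c$ so small that, by (S2), $|f|$ varies by at most a factor $2$ on $\mathcal Y$.

**Lemma A.3.**

*(a) For $y\in Y_j$, a unit vector $e\in T_y$ and $R\le cD_j(y)$, there is a potential on $B(y,R)$ with*
$$|\nabla E-Re|\lesssim(R/D_j(y))^\kappa R,\qquad|\langle\nabla E,\nabla f\rangle|\le|f|.$$

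*(b) Fix $q,q'\in\mathbb Q$. Let $\mathcal Y$ be a set of centers, and put $R=R_*s^q$ and $t=t_*s^{q'}$, where $R_*>0$ and $t_*\ge0$. There is $\delta(s)>0$, definable in $s>0$ and in these data, with*
$$\sum_{k\in\mathbb Z}\min\{1,\delta(2^k)\}^{1/2}\lesssim1, \tag{7}$$
*and with the following property. If $\delta(s)<1$ and $R$ is allowed, then for each $y\in\mathcal Y$ there is a potential on $B(y,R)$ with*
$$|\nabla E-q(x-y)|\le\delta R,\qquad|\langle\nabla E,\nabla f\rangle|\lesssim|f|,\qquad|\langle\nabla E,\nabla f\rangle-q'f|\le\delta t\ \text{ where }|f|\le t .$$

*Proof.* For (a), property (S2) supplies $O(R/D_j(y))$-good fields for $v^0=Re$ and $J=\{0\}$. Apply Proposition A.2.

For (b), let $\Lambda\ge|q|+|q'|+1$ and $v^0=q(x-y)$. Let $J(x)$ consist of the numbers $b$ with $|b|\le\Lambda|f(x)|$ that also satisfy $|b-q'f(x)|\le\delta t$ if $|f(x)|\le t$. For a single center, take $j=1$.

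Let $\delta^0(s)$ be the infimum, capped at $1$, of those $\delta$ such that for all $y\in\mathcal Y$, any $k_j$ points of $B(y,2R)$ carry a $\delta$-good field. Put $\delta^0=0$ when $R$ is not allowed. Where $\delta^0>0$, choose a center $y(s)$ and points $x_i(s)$ that carry no $\delta^0/2$-good field. Make this choice definably in $s$, in the data, and in $\Lambda$.

Let a dot denote $s\,d/ds$. By (2), outside a set of bounded $ds/s$-measure, the functions $g=f(x_i)$ and $g=|x_i-x_l|$ satisfy $|\dot g|\le C|g|$. The constant does not depend on the parameter $\Lambda$, so we now fix $\Lambda\ge C$.

Extend $\dot y$ to vectors $\xi_{x_i}$ by (S2), taking them to be zero for a single center. Put $v_{x_i}=\dot x_i-\xi_{x_i}$, which lies in $T_{x_i}$ for all but finitely many $s$. Let $\beta$ range over the coordinates of
$$\frac{y-y_0}{D_j(y_0)},\qquad\frac{x_i-y}{R},\qquad\frac{x_i-x_l}{|x_i-x_l|},\qquad\frac{f(x_i)}t\mathbf 1_{|f(x_i)|\le t},$$
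omitting the first for a single center and any others that are undefined. The product rule shows that $(v_{x_i})$ is $C\sum_\beta|\dot\beta|$-good.

Each $\beta$ is bounded and has boundedly many intervals of monotonicity, so $\int|\dot\beta|\,ds/s\lesssim1$. It follows that $\int\delta^0\,ds/s\lesssim1$.

Let $T(\sigma)$ be the supremum of $s_2/s_1$ over all data and all intervals $[s_1,s_2]$ on which $\delta^0\ge\sigma$. It is finite by the integral bound, and it is definable. Hence $T(\sigma)\le C\sigma^{-C}$. The set $\{\delta^0\ge\sigma\}$ has boundedly many components, so it contains $O(1+\log(1/\sigma))$ powers of two. Every fixed positive power of $\delta^0(2^k)$ therefore has bounded sum. Take $\delta(s)=C(\delta^0(s)+\min\{s,1/s\})^\kappa$ and apply Proposition A.2. ∎

## Appendix B. The iterates do not climb

A *band* is a set $\{x\in A:2^a\le\varepsilon f(x)\le2^b\}$, with $\varepsilon=\pm1$ and integers $a<b$. Its *width* is $b-a$, its *floor* is $2^a$, and its *top* is $2^b$. A continuous path *climbs* the band if it stays in it while $f$ goes from the least permitted value to the greatest.

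A path from $x$ to $x'$ is *obstructed at level $t$*, with constant $K$, if it lies in a band of floor at least $t$ and in a ball $\bar B(y,R)$, and some function $H$ on $B(y,2R)$ satisfies
$$\begin{gathered}\operatorname{Lip}(\nabla H)\le K,\qquad|\nabla H|\le KR,\qquad H(x')-H(x)\ge R^2/K,\\ \langle\nabla H,\nabla f\rangle\ge t/K\quad\text{on the band}.\end{gathered} \tag{8}$$

**Lemma B.1.** *There are $w$ and $K$ such that every path climbing a band of width $w$ and floor at least $t$ has a subpath obstructed at level $t$.*

*Proof.* We use one observation repeatedly. Suppose that $\operatorname{Lip}(\nabla H)\lesssim1$, that $\langle\nabla H,\nabla f\rangle\gtrsim t$ on the band, and that $|\nabla H(z)-a(z-y)|\le|a|R/100$ on $B(y,R)$, with $|a|\asymp1$. Then a crossing of the shell $R/4\le|z-y|\le R/2$ within the band is obstructed, provided it is outward if $a>0$ and inward if $a<0$.

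We show by downward induction on $j$ that the lemma holds, with some width $w_j$ and some $\eta_j\in(0,1/2]$, for paths inside the balls
$$B(x_0,\eta_j\operatorname{dist}(x_0,F_j)),\qquad x_0\in A.$$
For $j=m$ these balls are empty. For $j=0$ they are the whole space.

To pass from $j$ to $j-1$, put $\eta_{j-1}=c_1\eta_j$ with $c_1$ small. If $\operatorname{dist}(x_0,Y_j)\ge c_1D_j(x_0)$, the inductive hypothesis applies directly. Otherwise, every point $x$ of the path has its nearest point $\pi x\in F_j$ in a single set of centers $\mathcal Y\subset Y_j$. Moreover, with $d(x)=|x-\pi x|$, the radius $8d(x)$ is allowed. Suppose that no subpath is obstructed.

**Step 1: Climbs start only at exceptional scales.** Apply Lemma A.3(b) with $(q,q')=(0,1)$, radius $R$ and level $s=\tau$. Let $\mathcal B$ be the definable set of pairs $(R,\tau)$, with $R$ allowed, at which $\delta$ exceeds a small constant $\delta_*$.

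Consider a subpath that climbs a band of width $w_j$ and top $\tau$, starting at a point $x$ with $d(x)>0$. Let $R\in[4d(x),8d(x))$ be dyadic. We claim that $(R,\tau)\in\mathcal B$.

If not, there is a potential $E$ on $B(\pi x,R)$ with $|\nabla E|\le\delta_*R$ and $\langle\varepsilon\nabla E,\nabla f\rangle\ge|f|/2$ on this band. Apply Lemma A.3(b) also with $(q,q')=(1,0)$, $t_*=0$ and the single center $x$. By (7), for some $R'\asymp d(x)$ with $R'\le\eta_jd(x)$, there is a potential $Q$ on $B(x,R')$ with
$$|\nabla Q(z)-(z-x)|\le R'/200,\qquad|\langle\nabla Q,\nabla f\rangle|\le C|f|.$$
For small $\delta_*$, the function $Q+4C\varepsilon E$ obstructs outward crossings of the shell. The subpath therefore stays in $B(x,\eta_jd(x))$, which contradicts the inductive hypothesis.

**Step 2: Exceptional scales lie along lines.** By (7), the section of $\mathcal B$ at each $R$ consists of boundedly many intervals of bounded ratio. Their endpoints are definable functions of $R$, to which we apply (1). For all but three dyadic $R$, the quantity $|R-\vartheta|$ is comparable to $\max\{R,|\vartheta|\}$.

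Hence, for dyadic $R$, the points of $\mathcal B$ lie within bounded distance of $L\lesssim1$ lines
$$\log\tau=r\log R+\text{const}.$$
The slopes $r$ belong to a fixed finite set of rationals.

**Step 3: A climb cannot follow a line.** Choose $n_1$ so large that two pairs near the same non-horizontal line, with $\log_2\tau$ differing by at least $n_1w_j$, have radii differing by a factor at least $2^{10}$ in the direction given by the slope. A *window* is a band made of $Ln_1+1$ consecutive bands of width $w_j$. Let $\tau_*$ be its top.

Write a non-horizontal line as $R=R_*\tau^q$. Within a window, the radii near this line differ from $R_*\tau_*^q$ by at most a constant factor $C'$. By (7), all but boundedly many windows have both of the following properties.

- They stay away from the horizontal lines and from the values of $|f|$ on $\mathcal Y$. In particular, $d>0$ on the part of the path in the window.
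- For each other line, either none of the nearby radii is allowed, or $C'R_*\tau_*^q$ is allowed. In the latter case, Lemma A.3(b) with radius $C'R_*s^q$ and level $s$ has $\delta(\tau_*)$ below a prescribed small constant.

If $w_{j-1}$ is large, some subpath climbs such a window. On this subpath, the last passages through the starting levels of the successive bands occur in order, and each begins a climb of its band. By Steps 1 and 2 and the pigeonhole principle, two of these points, $x$ and later $x'$, are at least $n_1$ bands apart and correspond to the same non-horizontal line.

Since $\varepsilon\log|f|$ increases from $x$ to $x'$, we have $d(x')\ge2^9d(x)$ if $\varepsilon q>0$, and $d(x)\ge2^9d(x')$ if $\varepsilon q<0$. Take the center $y=\pi x$ in the first case and $y=\pi x'$ in the second. The path crosses a shell about $y$ of radius comparable to $\max\{d(x),d(x')\}$, outward in the first case and inward in the second.

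Let $E$ be the potential attached to this line and this center. Then $\varepsilon\nabla E$ is close to $\varepsilon q(z-y)$, and $\langle\varepsilon\nabla E,\nabla f\rangle\ge|f|/2$ on the window. So the crossing is obstructed, a contradiction. ∎

From now on, we consider stretches of iterations on which $\gamma_n\in[\gamma,2\gamma]$, with $\gamma$ small. All probabilities are conditional on the history at an initial stopping time. The process is followed until it leaves an open set $W$ whose closure lies in the interior of $A$. Consecutive iterates are joined by geodesics. In $\mathbb R^N$,
$$X_{n+1}=X_n+\gamma_n(-\nabla f(X_n)+U_n)+O(\gamma_n^2). \tag{9}$$

**Proposition B.2.** *The probability of climbing a band of width $w$ and floor at least $t$ within $T$ steps is at most $T\gamma^{-C}e^{-ct/\gamma}$.*

*Proof.* We may assume $t\ge C\gamma$. The conditions (8) force $t\lesssim R\lesssim1$. Round $y,R,x,x'$ to a grid of mesh $\gamma$. For each rounded tuple and each band, select one function on $B(y,3R/2)$ that satisfies (8) with constant $2K$, if there is one. This gives at most $\gamma^{-C}$ functions.

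By Lemma B.1, a climb makes one of these functions $H$ increase by $cR^2$ along consecutive iterates that stay in its band and in $B(y,5R/4)$. At such iterates, (9) gives
$$\mathbb E[\Delta H\mid\mathcal F_n]\le-c\gamma t,\qquad|\Delta H|\lesssim\gamma R.$$
Hence $e^{\lambda H}$ is a supermartingale there, for $\lambda=c't/(\gamma R^2)$ with $c'$ small. The increase has probability at most $e^{-ct/\gamma}$ from any given starting time. Sum over the functions and the starting times. ∎

## Appendix C. Proofs of Theorems 1 and 3

Let $\mathcal S\subset\mathcal K$ be a compact connected set of critical points, on which $f=0$. Let $W$ be a neighborhood of $\mathcal S$ on which $|f|$ and $|\nabla f|$ are sufficiently small. Put
$$\Omega_t=\{x\in A:|f(x)|\le t\},\qquad t_0=C_0\gamma\log(1/\gamma),$$
where $C_0$ is a large constant. Polynomial exponents below do not depend on $W$, although the required smallness of $\gamma$ may.

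### C.1. Two probabilistic estimates

**Lemma C.1.** *For each $K$ there is $C$ with the following property. Let $\omega\ge0$ and $C(\gamma+\omega)\le R\le K$. Let $h_-<h_+\le h_-+KR^2$, and suppose that initially $H\le h_+-R^2/K$. Suppose also that, before a stopping time $\tau$ and as long as $h_-<H(X_n)<h_+$:*

- *$\nabla H$ is $K$-Lipschitz on $B(X_n,R/K)$;*
- *$|\nabla H(X_n)|\le KR$, and its component tangent to $\mathcal M$ has norm at least $R/K$;*
- *$\langle\nabla H,\nabla f\rangle(X_n)\ge-\omega$.*

*Then, with probability at least $e^{-C(1+\omega/\gamma)}$, either $H\le h_-$ or $\tau$ occurs within $C\gamma^{-2}$ steps and before $H\ge h_+$.*

*Proof.* By (9) and Assumption 3, the conditional moments satisfy
$$\mathbb E\Delta H\le2\gamma\omega+C\gamma^2,\qquad\mathbb E(\Delta H)^2\ge c\gamma^2R^2,\qquad|\Delta H|\lesssim\gamma R.$$
Take $\lambda=C'(1+\omega/\gamma)/R^2$ with $C'$ large. The lower bound on $R$ ensures $\lambda|\Delta H|\le1$. Since $e^{-s}\ge1-s+s^2/3$ on $[-1,1]$, the process
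$$(1+c\lambda^2\gamma^2R^2)^{-n}e^{-\lambda H(X_n)}$$
is a submartingale, with $n$ counted from the start.

Stop it at the exit from $(h_-,h_+)$, at $\tau$, or after $CR^2/\gamma^2$ steps. Its final value is at most $e^{1-\lambda h_-}$ on success and at most $e^{-\lambda h_+}$ otherwise. The success probability is therefore at least $e^{-1-\lambda KR^2}(e^{\lambda R^2/K}-1)$. ∎

**Lemma C.2.** *With probability at least $1/2$, within $\gamma^{-4}$ steps the process leaves $W$ or reaches $\{f\le t_0\}$. If it starts in $\{f\le-t_0\}$, then with probability at least $1/2$ it leaves $W$ within $\gamma^{-4}$ steps.*

*Proof.* Apply Lemma A.3(b) with $(q,q')=(0,1)$ on a fixed ball containing $A$. By (7), each band of width $w+2$ with small enough top has a potential of bounded oscillation with $\langle\varepsilon\nabla E,\nabla f\rangle\ge|f|/2$ on the band. If the floor is at least $2^{-w-2}t_0$, then (9) gives $\mathbb E\Delta(\varepsilon E)\le-\gamma^2$ there. So the band is left within $\gamma^{-3}$ steps, except with probability $O(\gamma)$.

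Around the current value of $f$, choose such a band so that an upward exit requires a climb of width $w$, while a downward exit halves $f$ if $f>0$ and doubles $|f|$ if $f<0$. For large $C_0$, Proposition B.2 makes upward exits negligible. After $O(\log(1/\gamma))$ downward exits, the conclusion holds. ∎

### C.2. Moving within a level set

Say that the process is *stopped* when it leaves $W$ or reaches $\{f\le-t_0\}$. Write $x\rightsquigarrow x'$ if, from any start within distance $t_0$ of $x$, the following has probability at least $\gamma^p$: within $\gamma^{-p}$ steps, the process is stopped or comes within $t_0$ of $x'$. Boundedly many such moves can be concatenated, at the cost of increasing $p$.

**Proposition C.3.** *For every $K$ there is $p$ such that, for small $\gamma$, we have $x\rightsquigarrow x'$ whenever $x$ and $x'$ lie in the same component of $\Omega_{Kt_0}$.*

*Proof.* Below, $t\ge t_0$ denotes a constant multiple of $t_0$, which may be enlarged boundedly many times. We use two kinds of move.

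*Short moves.* If $x,x'\in A$ and $|x-x'|\lesssim t$, then $x\rightsquigarrow x'$. To see this, apply Lemma C.1 to $H(z)=|z-x'|^2$ boundedly many times, halving the distance each time. Short chords of $\mathcal M$ are nearly tangent, and $\omega\lesssim R\sup_W|\nabla f|$ is a small multiple of $R$. Each application succeeds with probability at least $e^{-Ct/\gamma}$, which is a power of $\gamma$.

*Long moves.* Suppose that initially $|f|\le t$, and put $t'=2^{w+1}t$. Consider $O(\log(1/\gamma))$ successive applications of Lemma C.1, with constants independent of $t$. Suppose that their hypotheses hold while the process is not stopped and $f\le t'$, and that
$$\sum\omega\le\delta_*t'. \tag{10}$$
Count stopping or exceeding $t'$ as success. Then the whole move succeeds within $\gamma^{-3}$ steps with probability at least $\gamma^Ce^{-C\delta_*t'/\gamma}$. By Proposition B.2, exceeding $t'$ has probability at most $\gamma^{-C}e^{-ct/\gamma}$.

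Choose $\delta_*$ small and then $C_0$ large, so that the second quantity is at most half the first for every $t\ge t_0$. The move then succeeds with polynomial probability *without exceeding $t'$*, and its interpolated path stays in $\Omega_{2t'}$.

We now prove the following by downward induction on $j$, for suitable new constants $\eta_j>0$ independent of $t$.

> $(\mathrm N_j)$ We have $x\rightsquigarrow x'$ whenever $x$ and $x'$ are joined by a path in $\Omega_t\cap B(x_0,\eta_j\operatorname{dist}(x_0,F_j))$ for some $x_0\in A$.

The case $j=m$ is void, and the case $j=0$ is the proposition.

For fixed $\alpha>0$, the statement $(\mathrm N_j)$ extends to paths in any set
$$\Omega_t\cap\{z\in B(x_0,\rho):\operatorname{dist}(z,F_j)\ge\alpha\rho\}. \tag{11}$$
Indeed, this set is covered by boundedly many of the balls in $(\mathrm N_j)$. Each ball meets $\Omega_t$ in boundedly many components, so a chain of bounded length joins the endpoints.

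Assume $(\mathrm N_j)$. Put $D=D_j(x_0)$ and $\eta=\eta_{j-1}$, and consider a path in $\Omega_t\cap B(x_0,\eta D)$. If $\eta D\le t_0$, use a short move. If $\operatorname{dist}(x_0,Y_j)\ge2\eta D$, use (11). Otherwise, let $y\in Y_j$ be nearest to $x'$, and put
$$r(z)=|z-y|,\qquad\mathcal N_a=\{z:|P_y(z-y)|\le a\,r(z)\}.$$
Then $x'\in\mathcal N_0$. Everything below takes place in $B(y,C\eta D)$. There, (S1) gives $\operatorname{dist}(z,F_j)\asymp r(z)$ on $\mathcal N_{1/2}$.

Take $R_0=c_0D$ with $c_0$ small, and then $\eta\ll c_0$. Apply Lemma A.3(a) to an orthonormal basis of $T_y$ and divide by $R_0$. This gives a map $u\colon B(y,R_0)\to T_y$ with $u(y)=0$, whose derivative $du$ is as close to $P_y$ as we wish, and with
$$\operatorname{Lip}(du)\lesssim1/R_0,\qquad|du(\nabla f)|\lesssim|f|/R_0. \tag{12}$$
The gradients of its coordinates are tangent to the sheets. If $Y_j$ is a point, in particular if $j=1$, then $u=0$ and Steps 1 and 2 are not needed.

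**Step 1: Reaching the normal cone.** Outside $\mathcal N_{1/10}$ we have $r/20\le|u|\le2r$. Apply Lemma C.1 to $H=|u|^2$ repeatedly, each time halving $|u|$ before it doubles. Stop upon entering $\mathcal N_{1/10}\cup B(y,Ct')$.

At scale $R$, (12) gives $\omega\lesssim Rt'/R_0$. These errors sum to $O(\eta t'/c_0)$, so (10) holds for small $\eta$, and this is a long move. If it ends in $B(y,Ct')$, continue to $y$ by a short move.

Join the trajectory to the original path, adding short geodesics at its ends and enlarging $t$. It now suffices to treat the case $x\in\mathcal N_{1/10}$.

**Step 2: Moving the path into the cone.** From each point $z_0$ of the path, solve for unit time
$$\dot z=-du^{\mathsf T}(du\,du^{\mathsf T})^{-1}u(z_0).$$
This Lipschitz field is tangent to the sheets, so it preserves the closed set $A$ [Bre70]. By (12), $|f|$ changes by at most a factor $2$. The endpoint depends continuously on $z_0$ and satisfies $u=0$, so it lies in $\mathcal N_{1/10}$.

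The velocity differs from $-P_y(z_0-y)$ by a small multiple of $r(z_0)$. Thus the trajectories of $x$ and $x'$ stay in $\mathcal N_{1/5}$. After enlarging $t$, the points $x$ and $x'$ are joined in $\Omega_t\cap\mathcal N_{1/5}$.

**Step 3: Moving radially.** Enlarge $t$ once more so that it bounds $|f|$ at all points of $A$ within $2t_0$ of the path. Apply Lemma A.3(b) with $(q,q')=(1,0)$, the center $y$ and the level $t'$. By (7), we can discard boundedly many dyadic radii so that the remaining values of $\delta$ have sum as small as we wish. Discard also the boundedly many radii given by Hardt's theorem for the function $r$ on $\Omega_{2t'}\cap\mathcal N_{1/2}$.

Cover the range of $r$ by boundedly many overlapping intervals of three kinds:

- an initial interval of length $O(t)$;
- intervals of bounded ratio;
- intervals $(R_1,R_2)$ with $R_1\ge Ct'$, such that $[R_1/10,10R_2]$ contains no discarded radius.

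Over each interval, $\Omega_t\cap\mathcal N_{1/5}$ has boundedly many components. So we may assume that $x$ and $x'$ are joined over a single interval. The first kind is handled by a short move, and the second by (11).

For the third kind, let $\rho\in(R_1,R_2)$. Take the potential $Q$ at a dyadic radius in $[2\rho,4\rho)$, with $Q(y)=0$. On $\{\rho/2\le r\le3\rho/2\}$, the function
$$H=|u|^2+\big(\sqrt{2Q}-\rho\big)^2$$
is $C^1$-close, after rescaling by $\rho$, to $H^0=|P_y(z-y)|^2+(r-\rho)^2$. The region $\{H^0\le(\rho/3)^2\}$ lies well inside $\mathcal N_{1/2}$, and $|\nabla H^0|^2\asymp H^0$ there.

Lemma C.1 therefore takes the process from $\sqrt{H^0}\le\rho/4$ to $\sqrt{H^0}\le\rho/10$ before $\sqrt{H^0}$ reaches $\rho/3$, with
$$\omega\lesssim(\delta+\rho/R_0)\,t'.$$
The second term is absent when $u=0$. We can then change $\rho$ by any factor in $[1/1.1,\,1.1]$ and repeat. Start with $\rho=r(x)$ and end with $\rho=r(x')$, using each dyadic scale boundedly many times. Then (10) holds, and this is a long move.

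Its endpoint $X$ has $r(X)\in[r(x')/2,2r(x')]$. It is joined to $x'$ in $\Omega_{2t'}\cap\mathcal N_{1/2}$ over $[R_1/10,10R_2]$. By Hardt triviality, it is joined to $x'$ over the subinterval $[r(x')/2,2r(x')]$. So $X\rightsquigarrow x'$ by (11). This proves $(\mathrm N_{j-1})$. ∎

### C.3. Conclusion of the proofs

Let $Z$ be the component of $\Omega_0$ that contains $\mathcal S$. Shrink $W$ so that its closure meets no other component of $\Omega_0$.

**Proposition C.4.** *There is an integer $p_1$ such that, for small $\gamma$, any starting point and any $x'\in Z$, the following has probability at least $\gamma^{p_1}$: within $\gamma^{-p_1}$ steps, the process is outside $W$ or within $t_0$ of $x'$. If $\mathcal S$ is not a minimizing component and $W$ is small enough, the same bound holds for being outside $W$.*

*Proof.* By Hardt's theorem and compactness, for small $t$ each component of $\Omega_t$ contains exactly one component of $\Omega_0$ and lies close to it. So each point of $W\cap\Omega_t$ is joined to $Z$ in $\Omega_t$.

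Use Lemma C.2 to reach $\{f\le t_0\}$, and then Proposition C.3 to approach $x'$. If the process is stopped at a level $f\le-t_0$ on the way, the second part of Lemma C.2 takes it out of $W$. This proves the first assertion.

If $\mathcal S$ is not a minimizing component, points outside $\mathcal S$ with $f\le0$ accumulate at $\mathcal S$. There are two cases.

- Points with $f<0$ accumulate at $\mathcal S$. By curve selection, for any fixed $K$ and small $\gamma$, some point with $f=-Kt_0$ is joined to $Z$ in $\Omega_{Kt_0}$. Use it as the target. For large $K$, coming within $t_0$ of it stops the process, and Lemma C.2 applies.
- Otherwise $Z\ne\mathcal S$. Choose $x'\in Z\setminus\mathcal S$, and take $W$ at positive distance from $x'$. ∎

*Proof of Theorem 3.* Repeat the trial of Proposition C.4 until it succeeds. The expected total time is at most $\gamma^{-2p_1}$. ∎

*Proof of Theorem 1.* While $X_n\in\mathcal K$, equation (9) is a Euclidean Robbins–Monro recursion with bounded martingale noise and vanishing bias. Under Assumption 2, its interpolation is almost surely an asymptotic pseudotrajectory of the gradient flow [Ben99, Propositions 4.1 and 4.4]. The limit set of a precompact asymptotic pseudotrajectory is connected and internally chain-transitive. Since $f$ has finitely many critical values on $\mathcal K$, this set consists of critical points [Ben99, Theorem 5.7 and Proposition 6.4].

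So, almost surely on the event that the run stays in $\mathcal K$, its limit set lies in one of the finitely many components $\mathcal S$ of $\{\nabla f=0\}\cap\mathcal K$. Fix such an $\mathcal S$, and take $W$ and $p_1$ from Proposition C.4. Let $p\ge2p_1$ for each of these components.

By monotonicity, $I_k=\{n:2^{-k}<\gamma_n\le2^{1-k}\}$ is an interval. For large $k$, it contains $\lfloor|I_k|2^{-kp_1}\rfloor$ disjoint trials, each with conditional success probability at least $2^{-kp_1}$. These probabilities sum to at least
$$\sum_{k\text{ large}}\big(|I_k|\,2^{-2kp_1}-2^{-kp_1}\big)=\infty,$$
because $\sum_n\gamma_n^p=\infty$. By Lévy's conditional Borel–Cantelli lemma, infinitely many trials succeed almost surely.

A run whose limit set lies in $\mathcal S$ eventually stays in $W$. If $\mathcal S$ is not a minimizing component, this event therefore has probability zero. If it is one, apply the first assertion of Proposition C.4 to each point $x'$ of a countable dense subset of $\mathcal S$. Almost surely on this event, each such $x'$ is a limit point, so the limit set equals $\mathcal S$. ∎
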